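\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace,fullpage,enumitem,tikz}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dep}{depth}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Algorithms and hardness for Metric Dimension\\ on outerplanar digraphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \MD problem asks for a smallest set of vertices of a digraph that reaches all vertices and tells them apart by distances. Dailly, Foucaud and Hakanen solved it on digraphs whose underlying graph is a tree and on orientations of unicyclic graphs. They asked whether it is polynomial on outerplanar digraphs, and whether it is NP-hard on planar bipartite subcubic acyclic digraphs. We answer both questions positively. Our algorithm handles every digraph whose underlying graph is outerplanar, with 2-cycles and vertex costs allowed. We also show that there is little room to extend it: the problem is NP-complete on out-trees with one additional vertex, and on outerplanar digraphs with a constant number of additional arcs.
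\end{abstract}

\section{Introduction}

A set of landmarks in a network is resolving if every vertex can be recognized from its distances from the landmarks. The notion goes back to Slater~\cite{S75} and to Harary and Melter~\cite{HM76}. Since a landmark can distinguish vertices that lie far from it and far from each other, small resolving sets are difficult to find even in graphs that are close to trees.

We use the definitions of~\cite{ABC23,DFH}. In a digraph $G$, let $\dist(x,y)$ be the least number of arcs of a directed path from $x$ to $y$, or $\infty$ if there is no such path. We say that $x$ \emph{reaches} $y$ if $\dist(x,y)<\infty$. A vertex $s$ \emph{resolves} $x$ and $y$ if $\dist(s,x)\neq\dist(s,y)$. A set $S$ is a \emph{resolving set} if every vertex is reached by a vertex of $S$, and every two distinct vertices are resolved by a vertex of $S$. The elements of $S$ are its \emph{landmarks}. \MD is the problem of finding a resolving set of minimum size; in its decision version, a bound on the size is given. In the weighted version~\cite{ELW15}, vertices have non-negative costs and the total cost is minimized.

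On undirected graphs, the problem is easy for trees~\cite{HM76,S75} and polynomial for trees with a fixed number of additional edges~\cite{ELW15}. D\'iaz, Pottonen, Serna and van Leeuwen~\cite{DPSL17} gave a polynomial-time algorithm for outerplanar graphs and proved NP-hardness for planar graphs. Li and Pilipczuk~\cite{LP22} proved NP-hardness for bounded treewidth, and Benoit~\cite{B26} recently did so for treewidth two.

Less is known for digraphs, whose study began in~\cite{CRZ00} with a more restrictive definition. The \emph{underlying graph} of a digraph is obtained by forgetting orientations and multiplicities, and terms such as outerplanar, bipartite and pathwidth will refer to it. A \emph{DAG} is a digraph without directed cycles. Araujo et al.~\cite{ABC23} solved \MD on oriented trees, and proved it NP-hard on bipartite DAGs of maximum degree~8. Schmitz and Wanke~\cite{SW23} treated directed co-graphs under the definition of~\cite{CRZ00}. Dailly, Foucaud and Hakanen~\cite{DFH} gave linear-time algorithms for \emph{di-trees} (digraphs whose underlying graph is a tree) and for orientations of unicyclic graphs, and an FPT algorithm for modular width. They also proved NP-hardness for planar triangle-free DAGs of maximum degree~6 and maximum distance~4. They asked whether their algorithms extend to outerplanar digraphs, leaving even cacti open, and whether hardness holds for planar bipartite subcubic DAGs.

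\smallskip
\noindent\emph{Our results.} In Section~\ref{sec-outer}, we solve \MD in polynomial time on all outerplanar digraphs, even in the weighted version (Theorem~\ref{thm-main}). This class contains the di-trees and oriented unicyclic graphs of~\cite{DFH} and, viewing edges as 2-cycles, the undirected outerplanar graphs of~\cite{DPSL17}. The degree of our polynomial is large, so those algorithms remain faster on their own classes. In Section~\ref{sec-dag}, we settle the second question: the problem is NP-complete on planar bipartite subcubic DAGs, even of pathwidth at most~5. The same reduction shows that adding one vertex to a di-tree makes the problem NP-complete (Theorem~\ref{thm-dag}). In Section~\ref{sec-arcs}, we show that adding a constant number of arcs to an outerplanar digraph does so too (Theorem~\ref{thm-arcs}). Thus, although outerplanar graphs have no $K_{2,3}$ minor, our algorithm cannot be extended to $K_{2,t}$-minor-free digraphs for all fixed $t$, unless $\mathrm{P}=\mathrm{NP}$.

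\section{Digraphs whose underlying graph is outerplanar}\label{sec-outer}

Let $G$ be an outerplanar digraph with vertex set $V$, where $n=|V|\geq2$. We place the vertices on a circle so that the edges are non-crossing chords; such a placement exists~\cite{BK79} and can be read from an outerplanar embedding. An \emph{interval} is a set of consecutive vertices, and $[u,v]$ is the interval running clockwise from $u$ to $v$. A \emph{cut} is a partition $(I,O)$ of $V$ into two non-empty intervals, its \emph{sides}. The \emph{first} and \emph{last} vertices of a subset of a side refer to the clockwise order of that side. We will repeatedly use the following consequence of the drawing.

\smallskip
\noindent\textbf{Crossing property.} If $u,v,u',v'$ occur in this cyclic order (consecutive ones may coincide), then every connected subgraph containing $u$ and $u'$ shares a vertex with every connected subgraph containing $v$ and $v'$.
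\smallskip

We view \MD as a covering problem.

\begin{definition}
A \emph{demand} is a set of one or two vertices. A vertex \emph{meets} the demand $\{x\}$ if it reaches $x$, and it meets the demand $\{x,y\}$, $x\neq y$, if it resolves $x$ and $y$. A set of vertices meets a demand if one of its elements does.
\end{definition}

A set is therefore resolving exactly when it meets all demands. The \emph{segment} from $u$ to $v$ is the set of vertices lying on shortest directed paths from $u$ to $v$.

\begin{definition}\label{def-tests}
For a cut $(I,O)$, a set $W\subseteq V$ and a set $\Pi\subseteq I\times O$, let $F(I,W,\Pi)$ consist of
\begin{itemize}[nosep]
\item the demands met by $W\cap I$, and
\item the demands not met by $W$ that are contained in $I$ or have the form $\{x,y\}$ with $(x,y)\in\Pi$.
\end{itemize}
The family $\F$ of \emph{tests} consists of the following sets and of their complements in the set of all demands:
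\begin{enumerate}[label=(T\arabic*),nosep]
\item the empty set and, for each vertex $v$, the set of demands met by $v$;
\item the sets $F(I,W,X\times O)$, where $|W|\leq12$ and, for some family $\mathcal T$ of at most $16$ subsets of $W$, we have $X=\{x\in I:\{w\in W: w\text{ reaches }x\}\in\mathcal T\}$;
\item the sets $F(I,W,I\times(Y\cap O))$, where $|W|\leq6$ and $Y$ is a union of at most four segments.
\end{enumerate}
\end{definition}

There are $O(n^{16})$ tests, and they can be listed in polynomial time. Given non-negative integer costs $\omega(v_1),\dots,\omega(v_n)$, we replace $\omega(v_i)$ by $2^{n+1}\omega(v_i)+2^i$. Distinct sets now have distinct costs, and the cheapest resolving set is also optimal for the original costs.

\begin{algorithm}[ht]
\caption{A cheapest resolving set of an outerplanar digraph.}\label{alg-main}
\KwIn{An outerplanar digraph $G$ with vertex costs, modified as above.}
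\KwOut{The cheapest resolving set of $G$.}
Compute the family $\F$ of tests\;
$\mathcal P_0\leftarrow\{\emptyset\}\cup\{\{v\}:v\in V\}$\;
\For{$r=1,\dots,n-1$}{
 $\mathcal Q\leftarrow\{P_1\cup P_2\cup P_3: P_1,P_2,P_3\in\mathcal P_{r-1}\}$ and $\mathcal P_r\leftarrow\mathcal P_0$\;
 \ForEach{$F\in\F$}{
  Add to $\mathcal P_r$ the cheapest member of $\mathcal Q$ that meets all demands of $F$, if there is one\;
 }
}
\Return{the cheapest resolving set in $\mathcal P_{n-1}$}
\end{algorithm}

\noindent\textbf{Explanation of Algorithm~\ref{alg-main}.} Let $S$ be the optimal solution. Suppose that a part of $S$ meets the demands of a test $F$, while the rest of $S$ meets all other demands. Then that part is the cheapest set meeting the demands of $F$, so the algorithm keeps it once it has been generated. We will show that $S$ can be assembled from such parts, three at a time. The decomposition that we use depends on $S$, and its cuts may be crossed by many arcs. The algorithm never has to find it.

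Indexing partial solutions by the constraints that they satisfy is in the spirit of S\ae ther, Telle and Vatshelle~\cite{STV15}. Breaking ties to make a replacement argument work is a known device, used for example in~\cite{ACPRT21}.

\begin{theorem}\label{thm-main}
Algorithm~\ref{alg-main} returns a minimum-cost resolving set of an outerplanar digraph in polynomial time.
\end{theorem}

For the proof, fix a resolving set $S$. A test $F$ \emph{certifies} a set $Z\subseteq V$ if $S\cap Z$ meets all demands in $F$ and $S\setminus Z$ meets all demands not in $F$. A set is \emph{good} if some test certifies it. The complement of a good set is good, and sets of size at most one are good by (T1). The \emph{buildable} sets form the smallest family that contains all sets of size at most one, and contains every good set that is a union of at most three of its members. Our aim is to show that $V$ is buildable.

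\subsection{Zones and parallel vertices}

The first lemma is the classical Monge property of distances along a face (see, e.g., \cite{FR06}).

\begin{lemma}\label{lem-monge}
Let $u\neq v$, and let $z$ move from $u$ to $v$ along either of the two intervals with ends $u$ and $v$. Then:
\begin{enumerate}[label=(\roman*),nosep]
\item $\dist(u,z)-\dist(v,z)$ is non-decreasing on the vertices $z$ reached by both $u$ and $v$;
\item $\dist(z,u)-\dist(z,v)$ is non-decreasing on the vertices $z$ that reach both $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u,z,z',v$ occur in this order, then shortest paths from $u$ to $z'$ and from $v$ to $z$ share a vertex. Exchanging their final parts gives $\dist(u,z)+\dist(v,z')\leq\dist(u,z')+\dist(v,z)$, which is (i). Reversing all arcs gives (ii).
\end{proof}

The \emph{support} $\Sigma(x)$ of a vertex $x$ is the non-empty set of landmarks that reach $x$. A \emph{zone} is a maximal set of vertices with the same support. The \emph{gaps} of a zone $C$ are the maximal non-empty intervals disjoint from $C$. The \emph{atoms} of $C$ are its gaps and the singletons $\{c\}$ with $c\in C$; they partition $V$.

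\begin{lemma}\label{lem-zones}
Let $C$ be a zone. No arc joins two different gaps of $C$, and every other zone lies within one gap of $C$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the support of $C$. Suppose that an arc $\overrightarrow{pq}$ joins two different gaps, so that $p,c,q,c'$ occur in this cyclic order for some $c,c'\in C$. For each $s\in\Sigma$, the union of a path from $s$ to $c$ and a path from $s$ to $c'$ contains $p$ or $q$. In both cases $s$ reaches $q$, so $\Sigma\subseteq\Sigma(q)$. As $q\notin C$, it follows that $q$ reaches no vertex of $C$. Hence each of these unions contains $p$. This gives $\Sigma(p)=\Sigma$, a contradiction.

Now let $x,y$ lie in different gaps, with $\Sigma(x)=\Sigma(y)$. For each $s\in\Sigma(x)$, the union of paths from $s$ to $x$ and to $y$ contains a vertex of $C$, by the first part. Thus $s\in\Sigma\subseteq\Sigma(x)$. This gives $\Sigma(x)=\Sigma$, again a contradiction.
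\end{proof}

Two vertices $x,y$ with the same support $\Sigma$ are \emph{parallel} if $\dist(s,x)-\dist(s,y)$ is the same for all $s\in\Sigma$. This is an equivalence relation. The next lemma shows that its classes have short descriptions. The branching vertices in its proof play the role of the bifurcation points of~\cite{DPSL17}.

\begin{lemma}\label{lem-parallel}
Every class $K$ of parallel vertices is the union of at most two segments.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the support of $K$ and fix $x_0\in K$. For every vertex $v$ reached by some vertex of $\Sigma$, put
\[\lambda(v)=\min_{s\in\Sigma}\bigl(\dist(s,v)-\dist(s,x_0)\bigr).\]
We always have $\lambda(v)\leq\lambda(u)+\dist(u,v)$, and we write $u\preceq v$ when equality holds. This is a partial order, and if $u\preceq v$, then every shortest path from $u$ to $v$ is an increasing chain. Since $\lambda(x_0)=0$, we have $\lambda(s)=-\dist(s,x_0)$ for $s\in\Sigma$. Hence $s\preceq v$ means that $s$ attains the minimum defining $\lambda(v)$. In particular, $s\preceq x$ for all $s\in\Sigma$ and $x\in K$. Conversely,
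\begin{equation}\label{eq-closed}
\text{if $s\preceq v$ for all $s\in\Sigma$, and $v$ reaches a vertex of $K$, then $v\in K$,}
\end{equation}
because such a vertex has support $\Sigma$ and is parallel to $x_0$. Moreover, $\lambda$ is injective on $K$, since $S$ is resolving.

Let $u$ be a minimal element of $K$, let $K_u=\{x\in K:u\preceq x\}$, and let $u'$ maximize $\lambda$ on $K_u$. By~\eqref{eq-closed}, every shortest path from $u$ to $u'$ lies in $K_u$. It takes all values of $\lambda$ from $\lambda(u)$ to $\lambda(u')$, so by injectivity its vertex set is $K_u$. Thus $K_u$ is a segment, and it remains to prove that $K$ has at most two minimal elements.

We claim that for distinct $x,y\in K$ there is a vertex $w\preceq x,y$ with $t\preceq w$ for all $t\in\Sigma\cap[x,y]$. If $\Sigma\cap[x,y]$ is empty, any $w\in\Sigma$ will do. Otherwise, fix $s\in\Sigma\cap[x,y]$, and take $w$ maximal subject to $s\preceq w\preceq x,y$. Let $t\in\Sigma\cap[x,y]$; by symmetry, assume that $t\in[s,y]$. A shortest path from $t$ to $x$ shares a vertex $m$ with a shortest path from $s$ to $y$ through $w$. Then $s\preceq m\preceq x,y$, and $m$ is comparable with $w$. By maximality, $t\preceq m\preceq w$, which proves the claim.

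Suppose that $x,y,z$ are distinct minimal elements of $K$, in clockwise order. By~\eqref{eq-closed}, no common lower bound of two of them lies above all of $\Sigma$. Apply the claim to $[x,z]$ and to $[y,x]$, obtaining $w_1\preceq x,z$ and $w_2\preceq x,y$. There are $a,c\in\Sigma$ with $a\not\preceq w_2$ and $c\not\preceq w_1$. Then $a$ lies strictly inside $[x,y]$ and $c$ strictly inside $[z,x]$, so $a\preceq w_1$ and $c\preceq w_2$. As $a,y,z,c$ occur in this order, a shortest path from $a$ to $z$ through $w_1$ shares a vertex $m$ with a shortest path from $c$ to $y$ through $w_2$. We cannot have $m\preceq w_1$, because $c\preceq m$. Hence $w_1\preceq m$, and similarly $w_2\preceq m$. The intervals $[x,z]$ and $[y,x]$ cover $V$, so $m$ lies above all of $\Sigma$. But $m\preceq y,z$, a contradiction.
\end{proof}

\subsection{Cuts between zones}

Let $C,C'$ be zones, possibly equal, with supports $\Sigma,\Sigma'$. They \emph{guard} a cut $(I,O)$ if every arc between $I$ and $O$ has an end in $C\cup C'$. For each side $X$, we then put
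\[\mathcal U_X=\{\emptyset,\ \Sigma\cap X,\ \Sigma'\cap X,\ (\Sigma\cup\Sigma')\cap X\}.\]
A \emph{witness set} is a set $W\subseteq S$ that contains, for each side $X$, the first and last vertices of $\Sigma\cap X$ and of $\Sigma'\cap X$, a vertex of $(\Sigma\setminus\Sigma')\cap X$, and a vertex of $(\Sigma'\setminus\Sigma)\cap X$, whenever these sets are non-empty. There is a witness set of size at most $12$, and of size at most $4$ if $C=C'$. Note that $W$ contains the first and last vertices of each non-empty member of $\mathcal U_X$, and that distinct members of $\mathcal U_X$ have distinct intersections with $W$.

If a landmark $s\in X$ reaches a vertex $x\notin X$, then it does so through some $c\in C\cup C'$, and $s\in\Sigma(c)\subseteq\Sigma(x)$. Consequently,
\begin{equation}\label{eq-trace}
\Sigma(x)\cap X\in\mathcal U_X\qquad\text{for each side $X$ and each $x\notin X$.}
\end{equation}

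\begin{lemma}\label{lem-witness}
Let $W$ be a witness set for a guarded cut $(I,O)$, and let $\Pi\subseteq I\times O$. Suppose that, whenever $(x,y)\in I\times O$ and $W$ does not meet $\{x,y\}$, this demand is met by $S\cap I$ if $(x,y)\in\Pi$, and by $S\cap O$ otherwise. Then $S\cap I$ meets all demands of $F(I,W,\Pi)$, and $S\cap O$ meets all other demands.
\end{lemma}
\begin{proof}
By Definition~\ref{def-tests} and the hypothesis, we only need to consider a demand that is not met by $W$ and is contained in one side. Let $X$ be the other side. It suffices to show that $S\cap X$ does not meet the demand, since $S\setminus X$ then does.

For a demand $\{x\}$, the set $\Sigma(x)\cap X$ avoids $W$, so it is empty by~\eqref{eq-trace}. For a demand $\{x,y\}$, the sets $\Sigma(x)\cap X$ and $\Sigma(y)\cap X$ have the same intersection with $W$, so by~\eqref{eq-trace} they are the same member $U$ of $\mathcal U_X$. Landmarks of $X\setminus U$ reach neither $x$ nor $y$. If $U\neq\emptyset$, then $\dist(s,x)-\dist(s,y)$ vanishes at the first and last vertices $s$ of $U$. By Lemma~\ref{lem-monge}(ii), it vanishes on all of $U$.
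\end{proof}

\begin{lemma}\label{lem-between}
If a cut $(I,O)$ is guarded and $I$ is a union of zones, then $I$ is good. In particular, every gap of a zone is good.
\end{lemma}
\begin{proof}
Take a witness set $W$ with $|W|\leq12$. Call $U\subseteq S$ \emph{typical} if $U\cap I\in\mathcal U_I$ and $U\cap O\in\mathcal U_O$. There are at most $16$ typical sets, and their intersections with $W$ are distinct. Let $\mathcal T$ consist of the sets $U\cap W$, where $U$ is typical and is the support of some vertex of $O$. We check the hypothesis of Lemma~\ref{lem-witness} for the corresponding test (T2).

Let $(x,y)\in I\times O$, and suppose that $W$ does not meet $\{x,y\}$. By~\eqref{eq-trace}, the set $U=(\Sigma(y)\cap I)\cup(\Sigma(x)\cap O)$ is typical, and $U\cap W=\Sigma(x)\cap W$. If $U\cap W\in\mathcal T$, then the zone with support $U$ lies in $O$. Hence $\Sigma(x)\neq U$, that is, $\Sigma(x)\cap I\neq\Sigma(y)\cap I$, and $S\cap I$ meets $\{x,y\}$. Otherwise $\Sigma(y)\neq U$, that is, $\Sigma(y)\cap O\neq\Sigma(x)\cap O$, and $S\cap O$ meets $\{x,y\}$.

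The last assertion follows from Lemma~\ref{lem-zones}.
\end{proof}

\subsection{Cuts through a zone}

Fix a zone $C$ with support $\Sigma=\{s_1,\dots,s_k\}$, numbered clockwise. In this subsection, $<$ is the linear order on $V$ that starts at $s_1$ and runs clockwise. For $1\leq j\leq k$ and every vertex $x$ reached by all of $\Sigma$, put
\[\delta_j(x)=\dist(s_j,x)-\dist(s_{j+1},x).\]
Here $s_{k+1}=s_1$, with the convention that $x\leq s_{k+1}$ holds for every $x$. By Lemma~\ref{lem-monge}(i),
\begin{equation}\label{eq-unimodal}
\text{$\delta_j$ is non-decreasing for $s_j<x\leq s_{j+1}$, and non-increasing for $x>s_{j+1}$.}
\end{equation}
For $x,y\in C$, write $x\sim_j y$ if $\delta_i(x)=\delta_i(y)$ for all $i<j$. Equivalently, $\dist(s,x)-\dist(s,y)$ is constant on $s_1,\dots,s_j$. Thus $x\sim_k y$ means that $x$ and $y$ are parallel. Also,
\begin{equation}\label{eq-final}
\text{if $x\sim_j y$ and $x,y\leq s_j$, then $x$ and $y$ are parallel.}
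\end{equation}
Indeed, if $x<y$, then $s_j,\dots,s_k,s_1$ occur in this order in $[y,x]$, and Lemma~\ref{lem-monge}(ii) applies.

We will sort the vertices of $C$ by $\delta_1$, then by $\delta_2$, and so on. This produces intervals of the following kind.

\begin{definition}
Let $I=[c,c']$, where $c,c'\in C$ and $c\leq c'$. Let $1\leq j\leq k$, and let $\theta$ be the minimum of $\delta_j$ on $C\cap I$. The interval $I$ is \emph{$j$-regular} if:
\begin{enumerate}[label=(R\arabic*),nosep]
\item $c>s_j$, and $x\sim_j c$ for all $x\in C\cap I$;
\item every $y\in C\setminus I$ with $y>s_j$ and $y\sim_j c$ satisfies either $\delta_j(y)<\theta$, or $\delta_j(y)=\theta$ and $y\leq s_{j+1}$.
\end{enumerate}
It is \emph{regular} if it is $j$-regular for some $j$.
\end{definition}

\begin{lemma}\label{lem-regular}
Every regular interval is good.
\end{lemma}
\begin{proof}
Let $I=[c,c']$ be $j$-regular and let $O=V\setminus I$, so that $s_1,\dots,s_j\in O$. Both sides are unions of atoms of $C$. By Lemma~\ref{lem-zones}, $C$ alone guards the cut, and so
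\begin{equation}\label{eq-cross}
\text{if a landmark $s$ reaches a vertex $x$ on the other side, then $s\in\Sigma\subseteq\Sigma(x)$.}
\end{equation}
Let $W$ consist of $s_1$, $s_{j+1}$, and the first and last vertices of $\Sigma\cap I$ and of $\Sigma\cap O$. This is a witness set of size at most $6$. Let
\[Y=\{y\in C\cap O:\ y\sim_j c\text{ and }\delta_j(y)\geq\theta\}.\]
The vertices $y\leq s_j$ of $Y$ are pairwise parallel by~\eqref{eq-final}. By (R2), the other vertices $y$ of $Y$ satisfy $\delta_j(y)=\theta$ and $y\leq s_{j+1}$. They are pairwise parallel too: this is immediate if $j=k$, and follows from~\eqref{eq-final} for $j+1$ otherwise. A vertex of $O$ that is parallel to a vertex of $Y$ belongs to $Y$. Hence, by Lemma~\ref{lem-parallel}, $Y$ is the intersection of $O$ with a union of at most four segments, and $F(I,W,I\times Y)$ is a test (T3).

If $x\in I$ is reached by all of $\Sigma$, then comparing $x$ with $c$ and $c'$ in~\eqref{eq-unimodal} gives
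\begin{equation}\label{eq-inside}
\delta_i(x)=\delta_i(c)\ \text{ for all $i<j$},\qquad\text{and}\qquad\delta_j(x)\geq\theta.
\end{equation}
Now let $(x,y)\in I\times O$, and suppose that $W$ does not meet $\{x,y\}$. Since $S$ is resolving, by Lemma~\ref{lem-witness} it suffices to prove that $S\cap O$ fails to meet $\{x,y\}$ if and only if $y\in Y$.

Assume first that $S\cap O$ does not meet $\{x,y\}$. Some landmark reaches $y$; either it lies in $I$, or it lies in $O$ and reaches $x$ as well. By~\eqref{eq-cross}, the vertex $s_1$ reaches one of $x,y$, and thus both. Using~\eqref{eq-cross} again, we get $\Sigma\subseteq\Sigma(x)$, $\Sigma(y)\cap O=\Sigma(x)\cap O=\Sigma\cap O$, and $\Sigma(y)\cap I\subseteq\Sigma$. If $\Sigma\cap I\neq\emptyset$, then a vertex of $W\cap I$ reaches $x$ and hence $y$, so $\Sigma\subseteq\Sigma(y)$. In all cases, $y\in C$. None of $s_1,\dots,s_{j+1}$ resolves $x$ and $y$, so $\delta_i(y)=\delta_i(x)$ for $i\leq j$. By~\eqref{eq-inside}, $y\in Y$.

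Conversely, assume that $y\in Y$. The vertex $s_1\in W$ reaches $y$, and hence $x$. By~\eqref{eq-cross}, every vertex of $\Sigma$ reaches both $x$ and $y$, and the landmarks of $O\setminus\Sigma$ reach neither. The function $f(s)=\dist(s,x)-\dist(s,y)$ on $\Sigma$ vanishes on $W$, and it is constant on $s_1,\dots,s_j$ by~\eqref{eq-inside}. So it vanishes on $s_1,\dots,s_{j+1}$. Consider any other $s\in\Sigma\cap O$, and recall that $y\leq s_{j+1}$.
\begin{itemize}[nosep]
\item If $s<c$, let $p\in W$ be the last vertex of $\Sigma$ before $c$. Then $y\leq s_{j+1}<s\leq p<x$.
\item If $s>c'$, let $q\in W$ be the first vertex of $\Sigma$ after $c'$. Then $x,y\leq q\leq s$, so $q,s,s_1$ occur in this order in $[\max(x,y),\min(x,y)]$.
\end{itemize}
In both cases, $s$ lies between two zeros of $f$ in an interval with ends $x$ and $y$. By Lemma~\ref{lem-monge}(ii), $f(s)=0$. Thus $S\cap O$ does not meet $\{x,y\}$.
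\end{proof}

For a non-empty set $R\subseteq C$, its \emph{hull} is the interval $[\min R,\max R]$.

\begin{lemma}\label{lem-split}
A regular interval with at least two vertices can be partitioned into two or three non-empty sets, each of which is a regular interval or an atom of $C$.
\end{lemma}
\begin{proof}
Let $I=[c,c']$, and take the largest $j$ for which $I$ is $j$-regular.

Suppose first that $c\leq s_{j+1}$ and $\delta_j(c)=\theta$. The hull $I'$ of $(C\cap I)\setminus\{c\}$ is $j$-regular: the minimum of $\delta_j$ does not decrease, and $c$ satisfies the conclusion of (R2). We partition $I$ into $\{c\}$, $I'$, and the gap between them if there is one.

Otherwise, by~\eqref{eq-unimodal}, every vertex of $R=\{x\in C\cap I:\delta_j(x)=\theta\}$ is larger than $s_{j+1}$. Hence $j<k$ and, by~\eqref{eq-unimodal} again, $R$ is a final part of $C\cap I$. By (R2), $R$ contains every $y\in C$ with $y>s_{j+1}$ and $y\sim_{j+1}c'$. So the hull of $R$ is $(j+1)$-regular, condition (R2) being vacuous. By the choice of $j$, the set $R'=(C\cap I)\setminus R$ is non-empty. Since $\delta_j>\theta$ on $R'$, the hull of $R'$ is $j$-regular. We partition $I$ into these two hulls and the gap between them if there is one.
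\end{proof}

\begin{lemma}\label{lem-reroot}
Let $A$ be an atom of $C$. If all other atoms of $C$ are buildable, then so is $V\setminus A$.
\end{lemma}
\begin{proof}
If $C\setminus\{s_1\}$ is non-empty, then its hull is $1$-regular and at most three atoms lie outside this hull. If it is empty, then $C$ has two atoms. So $V$ is partitioned into at most four regular intervals and atoms. Applying Lemma~\ref{lem-split} repeatedly, we get a rooted tree of sets in which every inner node is partitioned by its children. The root is $V$ and has at most four children, the other nodes have at most three, and the leaves are the atoms. All nodes and their complements are good, by Lemmas~\ref{lem-between} and~\ref{lem-regular}.

Going up from the leaves, we see that all nodes disjoint from $A$ are buildable. Let $V=Z_0,Z_1,\dots,Z_h=A$ be the path from the root to $A$. The good set $V\setminus Z_{i+1}$ is the union of $V\setminus Z_i$ and the siblings of $Z_{i+1}$. At most three of these sets are non-empty, as $V\setminus Z_0=\emptyset$. By induction, every $V\setminus Z_i$ is buildable.
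\end{proof}

\subsection{Assembling the solution}

\begin{proposition}\label{prop-build}
For every resolving set $S$, the set $V$ is buildable.
\end{proposition}
\begin{proof}
We show by induction on $|A|$ that every gap $A$ of every zone $C_0$ is buildable. This suffices: Lemma~\ref{lem-reroot} then shows that $V\setminus\{v\}$ is buildable for any vertex $v$, and hence so is $V$.

Put $J_0=V\setminus A$. Let $C_1$ be the zone of the first vertex of $A$. It lies in $A$ by Lemma~\ref{lem-zones}; let $J_1$ be the smallest subinterval of $A$ containing it. Then $V\setminus J_1$ is a gap of $C_1$, so $A\setminus J_1$ is again a union of zones. Continuing in this way, we partition $A$ into consecutive intervals $J_1,\dots,J_m$ such that, for $0\leq i\leq m$, the set $V\setminus J_i$ is a gap of a zone $C_i$. For $i\geq1$, the other gaps of $C_i$ are proper subsets of $A$. So $J_i$ is buildable, by induction and Lemma~\ref{lem-reroot}. We may therefore assume that $m\geq2$.

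By Lemma~\ref{lem-zones}, each $J_i$ is a union of zones, and an arc between $J_i$ and $J_j$, $i\neq j$, has its ends in $C_i$ and $C_j$. In a convex polygon with corners $0,\dots,m$, draw the line $ij$ whenever such an arc exists. These lines do not cross, so they extend to a triangulation. For each side or diagonal $ij$ of the triangulation with $i<j$, put $I_{ij}=J_{i+1}\cup\dots\cup J_{j-1}$. We show by induction on $j-i$ that $I_{ij}$ is buildable.

If $j=i+1$, then $I_{ij}$ is empty. Otherwise, no line crosses $ij$, so $C_i$ and $C_j$ guard the cut $(I_{ij},V\setminus I_{ij})$, and $I_{ij}$ is good by Lemma~\ref{lem-between}. The triangulation has a triangle $i,l,j$ with $i<l<j$, and $I_{ij}=I_{il}\cup J_l\cup I_{lj}$. So $I_{ij}$ is buildable. Finally, $A=I_{0m}\cup J_m$ is good, and hence buildable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $S$ be the cheapest resolving set; it exists because $V$ is resolving. Suppose that a test $F$ certifies a set $Z$, and that a set $P$ meets all demands of $F$. Then $P\cup(S\setminus Z)$ is resolving, so $P$ costs at least as much as $S\cap Z$. As distinct sets have distinct costs, $S\cap Z$ is the unique cheapest set that meets all demands of $F$.

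We prove by induction on $r$ that $S\cap Z\in\mathcal P_r$ for every buildable $Z$ with $|Z|\leq r+1$. This is clear if $|Z|\leq1$. Otherwise, $Z$ is certified by a test $F$ and is a union of at most three buildable proper subsets. By induction, $S\cap Z\in\mathcal Q$ in round $r$, and by the previous paragraph it is selected for $F$. Proposition~\ref{prop-build} now gives $S\in\mathcal P_{n-1}$, so the algorithm returns $S$.

Each round compares $O(|\F|^3)$ sets with $|\F|$ tests of $O(n^2)$ demands each. The algorithm thus uses $O(n^3|\F|^4)=O(n^{67})$ arithmetic operations, on numbers of polynomial length.
\end{proof}

In the \emph{weak} variant of~\cite{ABC23,DFH}, one vertex $v$ may be left unreached. Such a vertex must be a source, and the solutions leaving a source $v$ unreached are exactly the resolving sets of $G-v$. Applying Theorem~\ref{thm-main} to $G$, and to $G-v$ for each source $v$, gives the following.

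\begin{corollary}
The weak variant of \MD is solvable in polynomial time on outerplanar digraphs.
\end{corollary}

\section{NP-hardness for planar bipartite DAGs}\label{sec-dag}

Both of our reductions are for the unweighted problem, which is clearly in NP. They use two standard facts. A resolving set contains every source. It also contains one of any two \emph{in-twins} (vertices with the same in-neighbors), since no third vertex resolves them.

In the next reduction, each gadget has three options. Two of them receive landmarks, and the remaining one may collide with another gadget. Benoit's reduction for undirected graphs~\cite{B26} has the same outline, with different gadgets.

\begin{theorem}\label{thm-dag}
\MD is NP-complete on each of the following classes:
\begin{enumerate}[label=(\alph*),nosep]
\item bipartite DAGs obtained from a subcubic out-tree by adding one source;
\item planar bipartite subcubic DAGs of pathwidth at most $5$.
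\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from \textsc{3-Coloring}, which is NP-complete~\cite{GJ79}. Let $H$ have vertices $1,\dots,N$ and edges $e_1,\dots,e_M$, with $M\geq1$. We create $K=N+6M$ vertices called \emph{junctions}, each with a label $\lambda$. For each vertex $v$ of $H$, there is a junction $u_v$ with label $v$. For each edge $e_i$, each end $v$ of $e_i$ and each $c\in\{1,2,3\}$, there is a junction $m_{v,i,c}$ with label $N+3i+c$.

List the junctions by increasing $v$. For a fixed $v$, put $u_v$ first, and sort the others by $c$ and then by $i$. For (a), let $\pos(z)=0$ for every junction $z$. For (b), let $\pos(z)\in\{0,\dots,K-1\}$ be the rank of $z$ in the list. We build an out-tree $T$ with root $b$ in which each junction $z$ has depth
\[\dep(z)=2K\lambda(z)+\pos(z)+1.\]
If $\lambda(z)<\lambda(z')$, then $\dep(z')-\dep(z)>K\geq8$, so the following construction is well defined.
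\begin{itemize}[nosep]
\item A directed path, the \emph{spine}, starts at $b$. Each $u_v$ is a child of the spine vertex of depth $\dep(u_v)-1$.
\item The vertex $u_v$ has a child $p_v$. The children of $p_v$ are $\ell_{v,1}$ and $q_v$, and those of $q_v$ are $\ell_{v,2}$ and $\ell_{v,3}$.
\item A directed path, the \emph{leg} $(v,c)$, starts at $\ell_{v,c}$. Each $m_{v,i,c}$ is a child of the vertex of this leg of depth $\dep(m_{v,i,c})-1$.
\item A directed path with $K-\pos(m_{v,i,c})$ arcs, the \emph{tail} $(v,i,c)$, starts at $m_{v,i,c}$.
\end{itemize}
The spine and the legs are no longer than needed. To obtain $G$, add a directed path $a_0a_1\cdots a_L$, the \emph{rail}, where $L$ is the maximum of $\pos$, and an arc from $a_{\pos(z)}$ to each junction $z$.

The digraph $G$ is acyclic and has polynomial size. It is bipartite: color the vertices of $T$ by the parity of their depth, and $a_i$ by the parity of $i$. The tree $T$ is subcubic, and in case (a) the rail is a single source. In case (b), $G$ itself is subcubic. The list of junctions follows a depth-first traversal of $T$, so the rail can be drawn along the contour of a plane drawing of $T$, and $G$ is planar. During this traversal, it is enough to keep in a bag the current vertex of the rail, of the spine, of a leg and of a tail, and one of $u_v,p_v,q_v$. One more place lets us advance any of them, so the pathwidth is at most~$5$.

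We claim that $G$ has a resolving set of size at most $2N+2$ if and only if $H$ is 3-colorable. The sources $a_0$ and $b$ together reach every vertex. The rail is the set of vertices not reached by $b$, and the spine is the set of those not reached by $a_0$. So the sources resolve every pair that involves one of these paths. For any other vertex $x$, let $\lambda(x)$ be the label of the last junction on the path from $b$ to $x$. A path from $a_0$ to $x$ that enters $T$ at the junction $z$ has length $\dep(x)-2K\lambda(z)$. Since labels increase along the paths of $T$,
\[\dist(b,x)=\dep(x)\qquad\text{and}\qquad\dist(a_0,x)=\dep(x)-2K\lambda(x).\]
The pairs not resolved by the sources are thus those with equal depths and equal labels. Such a pair is $\{\ell_{v,1},q_v\}$, or lies on two different legs of the same $v$, or lies on the two tails $(v,i,c)$ and $(w,i,c)$, where $e_i=vw$. The last vertices of these two tails do form such a pair, as both have depth $2K(N+3i+c)+K+1$.

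A resolving set of size at most $2N+2$ must consist of $a_0$, $b$ and, for each $v$, one vertex from each of the pairs of in-twins $\{\ell_{v,1},q_v\}$ and $\{\ell_{v,2},\ell_{v,3}\}$. Let $S$ be any set of this form. In each of the four choices for $v$, the three legs of $v$ are reached by three different subsets of the two chosen vertices, and exactly one leg $(v,c(v))$ is reached by neither. Every value of $c(v)$ can occur. So $S$ resolves all pairs of the first two kinds. It resolves the pairs on the tails $(v,i,c)$ and $(w,i,c)$ unless $c(v)=c(w)=c$, since a chosen vertex that reaches one of these tails does not reach the other. If $c(v)=c(w)=c$, then the last vertices of the two tails are not resolved. Hence $S$ is resolving if and only if $v\mapsto c(v)$ is a proper coloring of $H$.
\end{proof}

\section{NP-hardness for almost outerplanar digraphs}\label{sec-arcs}

The vertex added in Theorem~\ref{thm-dag}(a) brings many arcs with it. If we start from an outerplanar digraph, a bounded number of arcs is enough. The idea is that three arcs can transmit the position of a landmark along a ladder, in such a way that a distant pair of vertices is resolved from exactly one position.

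\begin{theorem}\label{thm-arcs}
\MD is NP-complete on digraphs that become outerplanar after the deletion of $56$ arcs.
\end{theorem}
\begin{proof}
We reduce from \textsc{Satisfiability}~\cite{GJ79}. Let $\varphi$ have $N$ variables and $M\geq2$ clauses, with no variable occurring twice in a clause. We first replace $\varphi$ by a formula $\psi$ whose clauses follow few patterns.

Let $P=NM$, and view $p=(\tau-1)N+v$ as the cell in row $\tau$ and column $v$ of an $M\times N$ table. The formula $\psi$ has variables $A_p,B_p,C_p,D_p$ for $1\leq p\leq P$, and the following clauses:
\begin{itemize}[nosep]
\item $A_p\vee B_p$ and $\neg A_p\vee\neg B_p$ for all $p$, and $A_{p+N}\vee B_p$ and $\neg A_{p+N}\vee\neg B_p$ for $p\leq P-N$;
\item for the cell $p$ in row $\tau$ and column $v$, the clause $C_p\vee D_p\vee A_p$, or $C_p\vee D_p\vee\neg A_p$, or $C_p\vee D_p$, according as variable $v$ occurs in clause $\tau$ positively, negatively, or not at all;
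\item $\neg C_p$ in the first column, $\neg D_p$ in the last column, and $\neg D_p\vee\neg C_{p+1}$ outside the last column.
\end{itemize}
The first group can be satisfied exactly when $A$ is constant on each column, so $A$ encodes an assignment for $\varphi$. If this assignment falsifies clause $\tau$, then the other clauses force $D_p$ to be true all along row $\tau$, which fails in the last column. If it satisfies clause $\tau$ through variable $v$, then we satisfy the clauses of row $\tau$ by making $D$ true exactly before column $v$, and $C$ true exactly after it. So $\psi$ is satisfiable if and only if $\varphi$ is.

For a letter $X\in\{A,B,C,D\}$, write $X[2p-1]=X_p$ and $X[2p]=\neg X_p$. Put $m=2P+1$, so that all indices of literals lie between $1$ and $m-1$. Every clause of $\psi$ is obtained by choosing $j$ in one of eight \emph{patterns}:
\[\begin{array}{llll}
A[j]\vee B[j],\quad& A[j+2N]\vee B[j],\quad& C[j]\vee D[j]\vee A[j],\quad& C[j]\vee D[j]\vee A[j+1],\\
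C[j]\vee D[j],& D[j]\vee C[j+2],& C[j],& D[j].
\end{array}\]
These patterns have $16$ terms $X[j+c]$ in total, each with $0\leq c\leq m$, and no pattern repeats a letter.

We now build $G$; see Figure~\ref{fig-gadgets}. For each letter $X$, we create an \emph{emitter} consisting of:
\begin{itemize}[nosep]
\item vertices $e_l$ for $-2m\leq l\leq5m$, with arcs $e_l\to e_{l+1}$ for $0\leq l<5m$ and $e_l\to e_{l-1}$ for $-2m<l\leq m$;
\item a path $f_{2m}\to f_{2m-1}\to\dots\to f_0$, arcs $f_{2i}\to e_i$ for $0\leq i\leq m$, and a source $r$ with an arc $r\to f_0$;
\item for $1\leq p\leq P$, a vertex $o_p$ with arcs $f_{4p-1}\to o_p\to f_{4p}$.
\end{itemize}
The in-twins $f_{4p-2}$ and $o_p$ \emph{represent} the literals $X[2p-1]$ and $X[2p]$, respectively. Thus the vertex representing $X[i]$ either is $f_{2i}$ or has $f_{2i}$ as its only out-neighbor.

For each pattern, let $J$ be the set of values $j$ that give a clause of $\psi$. We create a \emph{receiver} consisting of:
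\begin{itemize}[nosep]
\item a path $g_0g_1\cdots g_m$ with arcs in both directions, a path $h_{2m}\to\dots\to h_0$, and arcs $g_j\to h_{2j}$ for $0\leq j\leq m$;
\item a path $y_0\to\dots\to y_m$, paths $y_j\to w_j\to y_{j-1}$ for $1\leq j\leq m$, and arcs $w_j\to z_j$ for $j\in J$;
\item a path $a^*\to a\to y_m$, and a directed path of length $3$ from $a$ to $h_{2m}$ with new inner vertices;
\item a path $b^*\to b\to y_0$, and a directed path of length $2$ from $b$ to $g_0$ with a new inner vertex.
\end{itemize}
Finally, for each term $X[j+c]$ of the pattern, we add three \emph{links} from the emitter of $X$ to this receiver:
\[f_0\to a,\qquad e_{2m+3c-1}\to b,\qquad e_{-m-c}\to g_m.\]
Delete the $48$ links and the $8$ arcs $a\to y_m$. Every remaining block is an edge, a triangle, or a ladder with one subdivided side, possibly with triangles on distinct edges of that side. So the remaining digraph is outerplanar.

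\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,v/.style={circle,draw,inner sep=1.4pt},font=\footnotesize,scale=0.85]
\foreach \x in {0,...,3} {\node[v,label=below:$e_{\x}$] (e\x) at (1.6*\x,0) {};}
\foreach \x in {0,...,6} {\node[v] (f\x) at (0.8*\x,1.1) {};}
\foreach \x in {0,2,6} {\node at (0.8*\x,1.5) {$f_{\x}$};}
\node[v,label=above:$r$] (r) at (-0.9,1.1) {};
\node[v,label=above:$o_1$] (o) at (2.8,1.9) {};
\foreach \x/\y in {e0/e1,e1/e2,e2/e3} {\draw[<->] (\x)--(\y);}
\foreach \x/\y in {f6/f5,f5/f4,f4/f3,f3/f2,f2/f1,f1/f0,r/f0,f3/o,o/f4,f0/e0,f2/e1,f4/e2,f6/e3} {\draw[->] (\x)--(\y);}
\draw[->,dashed] (e0)--(-1,0);
\draw[->,dashed] (e3)--(5.8,0);
\begin{scope}[xshift=9cm]
\foreach \x in {0,...,3} {\node[v,label=above:$g_{\x}$] (g\x) at (1.6*\x,2.4) {};
\node[v,label=below:$y_{\x}$] (y\x) at (1.6*\x,0.3) {};}
\foreach \x in {0,...,6} {\node[v] (h\x) at (0.8*\x,1.4) {};}
\foreach \x in {0,2,4,6} {\node at (0.8*\x,1.05) {$h_{\x}$};}
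\foreach \x in {1,2,3} {\node[v] (w\x) at (1.6*\x-0.8,-0.3) {};}
\foreach \x in {1,2} {\node[v,label=right:$z_{\x}$] (z\x) at (1.6*\x-0.8,-1.1) {};}
\node[v,label=left:$b$] (b) at (-1.2,1.4) {};
\node[v,label=right:$a$] (a) at (6.2,1.4) {};
\node[v,label=above:$b^*$] (bs) at (-1.2,2.4) {};
\node[v,label=above:$a^*$] (as) at (6.2,2.4) {};
\foreach \x/\y in {g0/g1,g1/g2,g2/g3} {\draw[<->] (\x)--(\y);}
\foreach \x/\y in {h6/h5,h5/h4,h4/h3,h3/h2,h2/h1,h1/h0,g0/h0,g1/h2,g2/h4,g3/h6,y0/y1,y1/y2,y2/y3,y1/w1,w1/y0,y2/w2,w2/y1,y3/w3,w3/y2,w1/z1,w2/z2,as/a,bs/b,a/y3,b/y0} {\draw[->] (\x)--(\y);}
\draw[->,dashed] (a)--node[above]{$3$}(h6);
\draw[->,dashed] (b)--node[above]{$2$}(g0);
\end{scope}
\end{tikzpicture}
\caption{An emitter (left) and a receiver (right), drawn for $m=3$ and $J=\{1,2\}$. Dashed arrows stand for directed paths.}\label{fig-gadgets}
\end{figure}

The digraph $G$ has $24$ sources: $f_{2m}$ and $r$ in each emitter, and $a^*$ and $b^*$ in each receiver. We determine the pairs that they leave unresolved. Each vertex is reached by a source of its own gadget. The sources of a receiver reach no other gadget, and those of an emitter reach no other emitter. So vertices of different gadgets are resolved.

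In an emitter, a path starting at $f_{2i}$ cannot have $o_p$ as an inner vertex, since it would visit $f_{4p}$ twice. It follows that
\[\dist(f_{2i},f_0)=2i,\qquad\dist(f_{2i},e_l)=\min_{0\leq i'\leq i}\bigl(2(i-i')+1+|i'-l|\bigr)=1+|i-l|.\]
The distances from $(f_{2m},r)$ are therefore $(\infty,0)$ for $r$, $(2m,1)$ for $f_0$, $(1+|m-l|,2+|l|)$ for $e_l$, $(2m-l,\infty)$ for $f_l$ with $l\geq1$, and $(2m-4p+2,\infty)$ for $o_p$. Only the pairs of in-twins $\{f_{4p-2},o_p\}$ remain.

In a receiver, the vertices reached by exactly one of $a^*,b^*$ are at distinct distances from that source. The other vertices are $y_j,w_j,z_j,h_{2j},h_{2j-1}$. Their distances from $(a,b)$ are $(2(m-j)+\varepsilon,\ j+\varepsilon)$, with $\varepsilon=1,2,3,3,4$ respectively. This vector determines $j$ and $\varepsilon$. Hence the pairs not resolved by $a^*$ and $b^*$ are exactly the \emph{clause pairs} $\{z_j,h_{2j}\}$ with $j\in J$.

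Consider such a clause pair. An emitter reaches it only if its letter occurs in a term $X[j+c]$ of the pattern. Take $f_{2i}$ in the emitter of $X$, and put $t=i-j-c$ and $\Gamma=2m+2c+4$. A path from $f_{2i}$ to the receiver uses exactly one link. The shortest paths to $h_{2j}$ through the three links have lengths
\begin{align*}
2i+1+\bigl(2(m-j)+3\bigr)&=\Gamma+2t&&\text{(link to $a$)},\\
(2m+3c-i)+1+(j+3)&=\Gamma-t&&\text{(link to $b$)},\\
(1+i+m+c)+1+(m-j+1)&=\Gamma+t-1&&\text{(link to $g_m$)}.
\end{align*}
The first two lengths are the same for $z_j$, while $g_m$ does not reach $z_j$. So $f_{2i}$ resolves the pair if and only if $t-1<\min(2t,-t)$, that is, if and only if $i=j+c$. As $1\leq j+c\leq m-1$, the sources $f_{2m}$ and $r$ do not resolve it. A vertex representing a literal resolves it exactly when that literal belongs to the corresponding clause.

A resolving set of size at most $24+4P$ must consist of the sources and, for each variable of $\psi$, one of the two vertices representing its literals. By the above, such a set is resolving if and only if the chosen literals satisfy $\psi$.
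\end{proof}

\begin{corollary}
There is a constant $t$ such that \MD is NP-complete on digraphs whose underlying graph has no $K_{2,t}$ minor.
\end{corollary}
\begin{proof}
Delete $56$ edges from a model of $K_{2,t}$. Each of the two branch sets of degree $t$ falls into at most $57$ connected pieces. At least $t-56$ of the other branch sets stay connected and adjacent to a piece of each. If $t>56+2\cdot57^2$, then three of them are adjacent to the same two pieces, which gives a $K_{2,3}$ minor. Outerplanar graphs have no such minor, so the digraphs of Theorem~\ref{thm-arcs} have no $K_{2,t}$ minor.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm-main} determines the complexity of \MD on outerplanar digraphs, but the algorithm is far from practical, and we have not tried to optimize its exponent. Can the exponent be made small? Is linear time possible for digraphs whose underlying graph is a cactus?

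Let $k$ be the least number of arcs whose addition to outerplanar digraphs makes the problem NP-hard. Unless $\mathrm P=\mathrm{NP}$, our results give $1\leq k\leq56$, and we do not know the exact value. Finally, the proof of Theorem~\ref{thm-arcs} relies on directed cycles. Is \MD polynomial on $K_{2,t}$-minor-free DAGs for every fixed $t$?

\begin{thebibliography}{99}\small

\bibitem{ACPRT21} T.~Abrishami, M.~Chudnovsky, M.~Pilipczuk, P.~Rz\k{a}\.zewski and S.~Thomass\'e. Induced subgraphs of bounded treewidth and the container method. In \emph{Proc.\ SODA}, 2021.

\bibitem{ABC23} J.~Araujo, J.~Bensmail, V.~Campos, F.~Havet, A.~K.~Maia, N.~Nisse and A.~Silva. On finding the best and worst orientations for the metric dimension. \emph{Algorithmica} 85, 2023.

\bibitem{B26} T.~Benoit. Metric Dimension is NP-complete on graphs of treewidth two. arXiv:2610.21133, 2026.

\bibitem{BK79} F.~Bernhart and P.~C.~Kainen. The book thickness of a graph. \emph{J.~Combin.\ Theory Ser.~B} 27, 1979.

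\bibitem{CRZ00} G.~Chartrand, M.~Raines and P.~Zhang. The directed distance dimension of oriented graphs. \emph{Math.\ Bohem.} 125:155--168, 2000.

\bibitem{DFH} A.~Dailly, F.~Foucaud and A.~Hakanen. Algorithms and hardness for Metric Dimension on digraphs. arXiv:2307.09389. Preliminary version in \emph{Proc.\ WG 2023}, LNCS 14093, 232--245.

\bibitem{DPSL17} J.~D\'iaz, O.~Pottonen, M.~Serna and E.~J.~van Leeuwen. Complexity of metric dimension on planar graphs. \emph{J.~Comput.\ System Sci.} 83, 2017.

\bibitem{ELW15} L.~Epstein, A.~Levin and G.~J.~Woeginger. The (weighted) metric dimension of graphs: hard and easy cases. \emph{Algorithmica} 72, 2015.

\bibitem{FR06} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{J.~Comput.\ System Sci.} 72, 2006.

\bibitem{GJ79} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

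\bibitem{HM76} F.~Harary and R.~A.~Melter. On the metric dimension of a graph. \emph{Ars Combin.} 2, 1976.

\bibitem{LP22} S.~Li and M.~Pilipczuk. Hardness of metric dimension in graphs of constant treewidth. \emph{Algorithmica} 84, 2022.

\bibitem{STV15} S.~H.~S\ae ther, J.~A.~Telle and M.~Vatshelle. Solving \#SAT and MaxSAT by dynamic programming. \emph{J.~Artificial Intelligence Res.} 54, 2015.

\bibitem{SW23} Y.~Schmitz and E.~Wanke. The directed metric dimension of directed co-graphs. arXiv:2306.08594, 2023.

\bibitem{S75} P.~J.~Slater. Leaves of trees. \emph{Congr.\ Numer.} 14, 1975.

\end{thebibliography}
\end{document}
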